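\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\B}{\mathbb{B}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cBE}{c_{\mathrm{BE}}}
\newcommand{\cc}{c_{\mathrm{conc}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
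\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Extremals of the Poincar\'e--Sobolev stability inequality]{Extremals of the critical Poincar\'e--Sobolev stability inequality on hyperbolic spaces: symmetry, uniqueness and the sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cBE$ be the best constant in the Bianchi--Egnell stability inequality for the critical Poincar\'e--Sobolev inequality on $\B$, where $n\geqslant4$ and $\frac{n(n-2)}4<\lambda<\frac{(n-1)^2}4$. Li, Shen and Wang proved that $\cBE$ is attained. We describe the functions that attain it. They are radial for every $\lambda$ once $n$ exceeds an absolute constant, and in every dimension when $\lambda$ is close to $\frac{n(n-2)}4$. In the second regime the extremal is unique up to isometries and constant multiples, it is positive and strictly decreasing, and
\[
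\cBE=(\kappa_n+o(1))\Bigl(1-\frac{S_\lambda}{S_n}\Bigr)\qquad\text{as }\lambda\downarrow\frac{n(n-2)}4 .
\]
Here $S_\lambda$ and $S_n$ are the sharp Poincar\'e--Sobolev and Sobolev constants, and $\kappa_n\in(0,1)$ is the minimum of an explicit function of one variable. We also compute the second factor to leading order.

\medskip
\noindent\textit{2020 Mathematics Subject Classification.} Primary 46E35, 35A23; Secondary 35B06, 35A02, 35B33, 58J05.

\noindent\textit{Key words and phrases.} Bianchi--Egnell stability, hyperbolic space, sharp constant, radial symmetry, uniqueness of extremals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This article identifies the extremals and the best constant of a stability inequality of Bianchi--Egnell type on hyperbolic space. We start with the Euclidean background of the problem.

The best constant $S_n$ in $\norm{\nabla f}_{L^2(\R^n)}^2\geqslant S_n\norm f_{L^{2^*}(\R^n)}^2$, where $2^*=\frac{2n}{n-2}$, was found by Aubin \cite{Aubin} and Talenti \cite{Talenti}. Equality holds for the multiples and translates of the bubbles
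\[
B_\epsilon(x):=[n(n-2)]^{\frac{n-2}4}\Bigl(\frac{\epsilon}{\epsilon^2+|x|^2}\Bigr)^{\frac{n-2}2},\qquad\epsilon>0.
\]
In response to a question of Brezis and Lieb \cite{BL}, Bianchi and Egnell \cite{BE} bounded the difference of the two sides from below by a constant times the squared distance to this family. Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} showed that the best such constant is of order $1/n$, and K\"onig \cite{K1,K2} showed that it is attained. Attainment has since been established for Caffarelli--Kohn--Nirenberg \cite{WW}, Hardy--Sobolev \cite{CGK}, logarithmic Sobolev \cite{DS} and Yamabe \cite{AKRW} inequalities, in some cases under further hypotheses.

These existence proofs rest on compactness. They reveal neither the value of the constant nor the shape of an extremal, and the determination of the constant is singled out as a basic open problem in \cite{AKRW,DS}. The exact value is known for the fractional Sobolev inequality on the line, by work of Peteranderl, Wei and Wu \cite{PWW} and Fang \cite{Fang}, but there no extremal exists. We know of no published symmetry or uniqueness theorem for the extremals in any of the attained cases above.

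Let now $\B$ be the Poincar\'e ball with metric $\rho^2|\mathrm dx|^2$, $\rho=\frac2{1-|x|^2}$, and origin $o$. We assume throughout that
\[
n\geqslant4,\qquad \Lambda:=\lambda-\lambda_0\in\bigl(0,\tfrac14\bigr),\qquad\text{where }\lambda_0:=\tfrac{n(n-2)}4 .
\]
Put $\norm f_\lambda^2:=\int_{\B}(|\nabla f|^2-\lambda f^2)$. The critical Poincar\'e--Sobolev inequality reads
\begin{equation}\label{eq:PS}
\norm f_\lambda^2\geqslant S_\lambda\norm f_{L^{2^*}(\B)}^2,\qquad f\in H^1(\B).
\end{equation}
By Mancini and Sandeep \cite{MS}, its best constant satisfies $S_\lambda<S_n$. Its nonzero extremals form the cone $\Z$ of multiples of the translates $\U_\xi$, $\xi\in\B$, of a radial ground state $\U=\U_o$. Bhakta, Ganguly, Karmakar and Mazumdar \cite{BGKM} proved the positivity of
\begin{equation}\label{eq:cBE}
\cBE:=\inf_{f\notin\Z\cup\{0\}}\frac{\norm f_\lambda^2-S_\lambda\norm f_{L^{2^*}(\B)}^2}{\dist(f,\Z)^2},
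\end{equation}
the distance being taken in $\norm\cdot_\lambda$. Li, Shen and Wang \cite[Theorems 1.3 and 1.4]{LSW} gave upper and lower bounds for $\cBE$, among them
\begin{equation}\label{eq:LSW}
0<\cBE<\cc:=1-\frac{S_\lambda}{S_n},
\end{equation}
and proved that the infimum is attained. From now on, \emph{extremal} means a function that attains \eqref{eq:cBE}. Our first theorem concerns symmetry.

\begin{theorem}\label{thm:sym}
There are absolute constants $n_0$ and $\Lambda_0>0$ with the following property. If $n\geqslant n_0$ or $\Lambda\leqslant\Lambda_0$, then every extremal is radial about some point of $\B$. In particular, $\cBE$ is then the infimum of the quotient in \eqref{eq:cBE} over radial functions.
\end{theorem}

To state the value of the constant, define for $\tau\in\R$
\[
h_n(\tau):=\frac{\int_0^\pi(\cosh\tau-\sinh\tau\cos\vartheta)^{-\frac{n-2}2}\sin^{n-1}\vartheta\dd\vartheta}{\int_0^\pi\sin^{n-1}\vartheta\dd\vartheta},\qquad
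E_n(\tau):=\begin{cases}(1-2\tau)e^{2\tau},&n=4,\\[2pt] \frac{(n-2)e^{2\tau}-2e^{(n-2)\tau}}{n-4},&n\geqslant5,\end{cases}
\]
and
\begin{equation}\label{eq:kappa}
\kappa_n:=\inf_{\tau\neq0}\frac{1-E_n(\tau)}{1-h_n(\tau)^2}.
\end{equation}
We shall see that $0<\kappa_n<1$ and that this infimum is attained at exactly one point $\tau_n$, which is negative. Set
\begin{equation}\label{eq:eps}
\ve:=\begin{cases}e^{-1-\frac1{2\Lambda}},&n=4,\\[2pt]
\Bigl(\frac{16\,\Gamma(n/2)^2\,\Lambda}{(n-2)^2(n-4)\Gamma(n-1)}\Bigr)^{\frac1{n-4}},&n\geqslant5,\end{cases}
\qquad\quad \eta:=\frac{16(n-1)}{n(n-2)^2}\,\Lambda\ve^2 .
\end{equation}

\begin{theorem}\label{thm:const}
Fix $n\geqslant4$. As $\lambda\downarrow\lambda_0$,
\[
\cc=(1+o(1))\,\eta\qquad\text{and}\qquad\cBE=(1+o(1))\,\kappa_n\,\eta .
\]
\end{theorem}

Thus the upper bound in \eqref{eq:LSW} has the correct order in $\Lambda$, and is too large by the factor $1/\kappa_n$. The last theorem classifies the extremals in the same regime.

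\begin{theorem}\label{thm:unique}
For each $n\geqslant4$ there is $\Lambda_n>0$ such that, for $\Lambda<\Lambda_n$, the extremals are exactly the functions $c\,f_\lambda\circ\gamma$, where $c\neq0$, $\gamma$ is an isometry of $\B$, and $f_\lambda$ is one fixed function. This function is positive, radial and strictly decreasing, and it solves
\begin{equation}\label{eq:ODE}
-\Delta f_\lambda-\lambda f_\lambda=f_\lambda^{2^*-1}-\frac{\cBE}{1-\cBE}\,\frac{\ip{f_\lambda}\U_\lambda}{\norm\U_\lambda^2}\,\U^{2^*-1}.
\end{equation}
Its nearest point in $\Z$ is unique and is a multiple of $\U$. As $\lambda\downarrow\lambda_0$,
\[
\rho^{\frac{n-2}2}\U-B_\ve\to0\quad\text{and}\quad\rho^{\frac{n-2}2}f_\lambda-B_{e^{\tau_n}\ve}\to0\qquad\text{in }L^{2^*}(\{|x|<1\},\mathrm dx).
\]
\end{theorem}

So the extremal is asymptotically a single bubble, concentric with the nearest ground state and smaller than it by the fixed factor $e^{\tau_n}$.

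\begin{remark}
The results do not cover the whole parameter range. Symmetry is left open on the bounded set $4\leqslant n<n_0$, $\Lambda_0<\Lambda<\frac14$. We do not compute $n_0$, and our argument would give a very large value. Uniqueness and the value of $\cBE$ are obtained only near $\lambda_0$.
\end{remark}

The usual tools for symmetry do not apply here. Rearrangement lowers the numerator in \eqref{eq:cBE}, but it also increases the overlap with $\U$. The source term in \eqref{eq:ODE} has the wrong sign for moving planes. Finally, an extremal might have several nearest points in $\Z$, in which case the quotient is not differentiable and has no second variation.

We therefore differentiate the Euler--Lagrange equation along Killing fields. This yields nonpositive directions of the linearized operator, however many nearest points there are. In high dimensions we contract the rotational derivatives with the position vector, which lowers their energy by a Hardy term. A reverse Hardy inequality (Lemma~\ref{lem:reverse}) shows that the gain cancels the factor $2^*-1$ of the linearization to order $1/n$. A nonradial extremal would then need a deficit comparable to that of two bubbles, and Proposition~\ref{prop:beta} excludes this. For Theorems~\ref{thm:const} and~\ref{thm:unique}, a change of variables turns the radial problem exactly into a weighted Sobolev problem on the line.

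Several ingredients have precedents. Balancing a center of mass and summing over coordinates is used by Frank and Lieb \cite{FL}, and Kalaj \cite{Kalaj} combines angular deformations with a geometric median to treat isoperimetric regions in rank one spaces. Lv, Tang, Zhang and Zhang \cite{LTZZ} obtain symmetry of ground states on Heisenberg groups by counting Jacobi fields and by Gaussian approximation in high dimensions. The factor $2^{2/n}$ in Lemma~\ref{lem:gap} is the one in the second Yamabe invariant \cite{AH}, and the passage from Sobolev to entropy inequalities is classical \cite{Beckner}. The first formula of Theorem~\ref{thm:const} is a hyperbolic analogue of the Brezis--Nirenberg asymptotics in \cite{Rey,FKK}, and comparing two concentrating solutions to prove uniqueness goes back at least to \cite{Gl}.

Section~\ref{sec:prelim} fixes notation and derives the Euler--Lagrange equation. Theorem~\ref{thm:sym} is proved in Section~\ref{sec:sym}. Section~\ref{sec:reduced} analyzes the quotient in \eqref{eq:kappa}, and Section~\ref{sec:sharp} contains the proofs of Theorems~\ref{thm:const} and~\ref{thm:unique}.

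\section{Preliminaries}\label{sec:prelim}

We write
\[
p:=2^*,\qquad q:=p-1,\qquad k:=\tfrac{n-2}2,\qquad L:=-\Delta-\lambda,\qquad\omega:=|\mathbb S^{n-1}|,
\]
so that $kp=n$ and $q-1=2/k$. Functions are real valued. Until the end of Section~\ref{sec:sym}, an integral with no indicated domain or measure is taken over $\B$ with respect to hyperbolic volume. The $L^p$ norm is denoted by $\norm\cdot_p$.

\subsection{The ground state and the distance}
We use the following facts from \cite{MS} and \cite[Lemmas 2.1--2.6]{LSW}. The function $\U$ is smooth, positive and strictly decreasing in $d(\cdot,o)$. It satisfies $L\U=\U^q$ and $\norm\U_\lambda^2=\norm\U_p^p=S_\lambda^{n/2}$, and $\xi\mapsto\U_\xi$ is a $C^2$ map into $H^1(\B)$. For $\phi\in H^1(\B)$, the $C^2$ function
\[
M_\phi(\xi):=S_\lambda^{-n/4}\ip\phi{\U_\xi}_\lambda=S_\lambda^{-n/4}\int\phi\,\U_\xi^q
\]
tends to $0$ at infinity. With $m(\phi):=\max|M_\phi|\leqslant\norm\phi_\lambda$, one has $\dist(\phi,\Z)^2=\norm\phi_\lambda^2-m(\phi)^2$.

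\begin{lemma}\label{lem:decr}
Let $f\in H^1(\B)$ be positive, radial and $C^2$ away from $o$, with $Lf>0$ there. Then $f$ is strictly decreasing, and $0<M_f(\xi)<M_f(o)$ for all $\xi\neq o$.
\end{lemma}
\begin{proof}
Since $\lambda>0$, the function $f'(r)\sinh^{n-1}r$ is strictly decreasing. Its limit at $r=0$ vanishes because $f\in H^1(\B)$, so $f'<0$. Let $\gamma$ be the reflection that exchanges $o$ and $\xi$. Then $M_f(o)-M_f(\xi)$ is a positive multiple of the integral of $(f-f\circ\gamma)(\U^q-\U_\xi^q)$ over the half-space containing $o$, where both factors are positive.
\end{proof}

\subsection{Cylindrical coordinates}
Let $(r,\theta)$ be geodesic polar coordinates about $o$, with $\theta\in\mathbb S^{n-1}\subset\R^n$. Put $t=\log|x|=\log\tanh\frac r2$ and $w=(\sinh r)^k\phi=|x|^k\rho^k\phi$. With integrals over $(-\infty,0)\times\mathbb S^{n-1}$,
\begin{equation}\label{eq:cyl}
\norm\phi_\lambda^2=\iint\Bigl(w_t^2+|\nabla_\theta w|^2+\Bigl(k^2-\frac\Lambda{\sinh^2t}\Bigr)w^2\Bigr),\qquad\norm\phi_p^p=\iint|w|^p .
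\end{equation}
Also $\int\phi^2/\sinh^2r=\iint w^2$. As $\Lambda/\sinh^2t\leqslant1/(4t^2)$, Hardy's inequality on the half-line gives
\begin{equation}\label{eq:hardy}
k^2\int\frac{\phi^2}{\sinh^2r}\leqslant\norm\phi_\lambda^2 .
\end{equation}
Hence multiplication by a smooth function $g=g(\theta)$ is bounded on $H^1(\B)$, and
\begin{equation}\label{eq:IMS}
\norm{\phi g}_\lambda^2=\ip\phi{\phi g^2}_\lambda+\int\phi^2|\nabla g|^2 .
\end{equation}

We use Liouville's change of variables twice.

\begin{lemma}\label{lem:liouville}
Let $\varphi_\pm$ be positive solutions of $-\varphi''+\mathcal V\varphi=0$ on an interval, with $\varphi_-'\varphi_+-\varphi_-\varphi_+'=2\nu>0$. Put $a=\varphi_-\varphi_+$ and $y=\frac1{2\nu}\log(\varphi_-/\varphi_+)$. If $w=\sqrt a\,v(y)$ is smooth and compactly supported, then
\[
\int(w'^2+\mathcal Vw^2)\dd t=\int(v'^2+\nu^2v^2)\dd y,\qquad\int|w|^s\dd t=\int a^{1+s/2}|v|^s\dd y\quad(s>0).
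\]
\end{lemma}
\begin{proof}
We have $\mathrm dy=\mathrm dt/a$, which gives the second identity. Since $w/\varphi_+=e^{\nu y}v$, the first integral equals $\int\varphi_+^2((w/\varphi_+)')^2\dd t=\int(v'+\nu v)^2\dd y$.
\end{proof}

\subsection{The Euler--Lagrange equation}
Put
\[
\beta:=\frac{\cBE}{1-\cBE},\qquad T:=(1+\beta)S_\lambda .
\]
By \eqref{eq:LSW}, $S_\lambda<T<S_n$. The definition of $\cBE$ says that
\begin{equation}\label{eq:J}
\norm\phi_\lambda^2+\beta m(\phi)^2\geqslant T\norm\phi_p^2\qquad\text{for all }\phi\in H^1(\B),
\end{equation}
with equality for extremals. We call an extremal $f$ \emph{normalized} if $\norm f_p^{p-2}=T$. For such $f$ we set $V:=|f|^{p-2}$, so that
\[
\norm V_{L^{n/2}}=T,\qquad\norm f_\lambda^2\leqslant\norm f_\lambda^2+\beta m(f)^2=\int Vf^2=T^{n/2}.
\]
Let $\CC:=\{\xi:|M_f(\xi)|=m(f)\}$ if $m(f)>0$, and $\CC:=\{o\}$ otherwise. This set is compact.

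\begin{lemma}\label{lem:EL}
Let $f$ be a normalized extremal. There is a probability measure $\varpi$ on $\CC$ such that
\begin{equation}\label{eq:EL}
\ip f\phi_\lambda+\beta\int_\CC M_fM_\phi\dd\varpi=\int Vf\phi\qquad\text{for all }\phi\in H^1(\B).
\end{equation}
\end{lemma}
\begin{proof}
The right derivative of $s\mapsto m(f+s\phi)^2$ at $0$ is $2\max_\CC M_fM_\phi$. So \eqref{eq:J} gives
\[
\int Vf\phi-\ip f\phi_\lambda\leqslant\beta\max_\CC M_fM_\phi\qquad\text{for all }\phi .
\]
The functionals $\phi\mapsto\beta\int M_fM_\phi\dd\varpi$, with $\varpi$ a probability measure on $\CC$, form a compact convex subset of the dual of $H^1(\B)$. By the Hahn--Banach theorem, the left-hand side is one of them.
\end{proof}

Define $H(\phi,\psi):=\ip\phi\psi_\lambda-q\int V\phi\psi$. Note that $H(f,f)\leqslant(1-q)T^{n/2}<0$.

\begin{lemma}\label{lem:killing}
Let $f$ be a normalized extremal and $X$ a Killing field. Then $Xf\in H^1(\B)$, $H(Xf,f)=0$ and $H(Xf,Xf)\leqslant0$.
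\end{lemma}
\begin{proof}
Let $\gamma_s$ be the flow of $X$ and $\phi_s:=(f\circ\gamma_s-f)/s$. Subtracting \eqref{eq:EL} from its image under $\gamma_s$ gives
\[
\ip{\phi_s}\phi_\lambda-\int V_s\phi_s\phi=\beta\int_\CC M_f(\xi)\,\frac{M_\phi(\xi)-M_\phi(\gamma_{-s}\xi)}s\dd\varpi(\xi),
\]
where $V_s:=q\int_0^1|f+\sigma s\phi_s|^{p-2}\dd\sigma\to qV$ in $L^{n/2}$ as $s\to0$. The right-hand side is at most $C\norm\phi_\lambda$, and $\phi_s\to Xf$ in $L^2_{\mathrm{loc}}$. Take $\phi=\phi_s$, and split $qV$ into a bounded, compactly supported function and a function with small $L^{n/2}$ norm. By \eqref{eq:PS}, $\phi_s$ is bounded in $H^1(\B)$. Hence $Xf\in H^1(\B)$, $\phi_s\rightharpoonup Xf$, and
\[
H(Xf,\phi)=\beta\int_\CC M_f\,XM_\phi\dd\varpi .
\]
Moreover $M_{Xf}=XM_f$. Since $M_f^2$ is maximal on $\CC$, we have $M_fXM_f=0$ and $M_fX^2M_f\leqslant0$ there. Now take $\phi=f$ and $\phi=Xf$.
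\end{proof}

\section{Radial symmetry}\label{sec:sym}

Section~\ref{sec:near} treats a fixed dimension and small $\Lambda$. The remaining subsections treat large dimensions, uniformly in $\Lambda$.

\subsection{Near the conformal parameter}\label{sec:near}

\begin{proposition}\label{prop:near}
Fix $n\geqslant4$. If $\Lambda$ is small enough, every extremal is radial about some point.
\end{proposition}
\begin{proof}
Consider normalized extremals $f$ along a sequence $\Lambda\to0$. We bound the number of nonpositive directions of $H$ and deduce that $f$ has a large stabilizer.

\emph{Step 1: counting directions.} For $\phi\in H^1(\B)$ let $\tilde\phi=\rho^k\phi$, extended by zero to $\R^n$. Then $\norm\phi_{\lambda_0}=\norm{\nabla\tilde\phi}_{L^2(\R^n)}$, and the $L^p$ norm is preserved. From $\norm\phi_{\lambda_0}^2\geqslant\frac14\int\phi^2$ we get $\norm\phi_\lambda^2\geqslant(1-4\Lambda)\norm\phi_{\lambda_0}^2$. Therefore $T\to S_n$, and $\tilde f$ is a minimizing sequence for the Euclidean Sobolev inequality. By \cite{Lions2}, after Euclidean translations and dilations, a subsequence of $|\tilde f|^{p-2}$ converges to $B_1^{p-2}$ in $L^{n/2}(\R^n)$.

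The eigenvalues of $-\Delta\psi=\mu B_1^{p-2}\psi$ on $\R^n$ are $1$, which is simple, then $q$ with multiplicity $n+1$, and then $q\frac{n+4}n$ \cite{BE}. So on a subspace of codimension at most $n+2$,
\[
H(\phi,\phi)\geqslant\Bigl(1-\frac n{n+4}-o(1)\Bigr)\norm\phi_{\lambda_0}^2 .
\]
By Lemma~\ref{lem:killing}, $H$ is nonpositive on the direct sum of $\R f$ and $\{Xf:X\text{ Killing}\}$. The latter space thus has dimension at most $n+1$ when $\Lambda$ is small.

\emph{Step 2: the stabilizer.} The stabilizer of $f$ in the group of orientation preserving isometries has codimension at most $n+1$. It is compact, because $f\circ\gamma\rightharpoonup0$ as $\gamma$ leaves every compact set. Hence it fixes a point and lies in a copy of $SO(n)$, with codimension at most one. The orthogonal complement of a subalgebra of codimension one in $\mathfrak{so}(n)$ would be a one-dimensional ideal, and there is none. So the stabilizer is all of $SO(n)$.
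\end{proof}

\subsection{An upper bound for the stability constant}
The numerical value in the next bound is needed in Lemma~\ref{lem:gap}.

\begin{proposition}\label{prop:beta}
We have
\[
\limsup_{n\to\infty}\ \sup_{0<\Lambda<1/4}\Bigl(\frac{S_n}{S_\lambda}\Bigr)^{n/2}\leqslant\frac{100}{81}\sqrt{\frac{2e}\pi}<1.63 .
\]
Consequently $\beta\leqslant1/n$ for all large $n$ and all $\Lambda$.
\end{proposition}
\begin{proof}
For $w\in C_c^\infty(0,\infty)$ put $\mathfrak h:=\int_0^\infty(w'^2-\frac{w^2}{4t^2})\dd t$ and $N:=\int_0^\infty w^2\dd t$. We prove a pointwise bound for $w$, convert it into an $L^6$ bound, and interpolate. (The Green function behind the first step is also used in \cite{EF}.)

\emph{Step 1: $w(z)^2\leqslant\frac59(\mathfrak h+N)$ for every $z>0$.} With $w=\sqrt t\,\zeta$ we have $\mathfrak h+N=\int_0^\infty(\zeta'^2+\zeta^2)t\dd t$. If $b'+b/t+b^2\leqslant1$ on an interval $I$, expanding $\int_I(\zeta'-b\zeta)^2t\dd t\geqslant0$ gives
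\[
\int_I(\zeta'^2+\zeta^2)t\dd t\geqslant[\,b\,w^2]_{\partial I}.
\]
On $(0,z)$ take $b=b_1:=\sqrt{1+t^{-2}}-t^{-1}$. It is admissible because $b_1^2+2b_1/t=1$ and $b_1/t$ decreases. On $(z,\infty)$ take $b=-b_2$ with $b_2:=\sqrt{1+t^{-1}}$, for which $b'+b/t+b^2=1-\frac{(b_2-1)^2}{2tb_2}$. Thus $\mathfrak h+N\geqslant(b_1+b_2)w^2$ at $z$. In terms of $s=b_1\in(0,1)$,
\[
2s\bigl[b_2^2-(\tfrac95-s)^2\bigr]=1-4.48s+6.2s^2-2s^3=(1-2.24s)^2+s^2(1.1824-2s).
\]
This polynomial is positive on $(0,\frac12]$ and increasing on $[\frac12,1]$. Hence $b_1+b_2\geqslant\frac95$.

\emph{Step 2: the $L^6$ bound.} Apply Lemma~\ref{lem:liouville} with $\mathcal V=1-\frac1{4t^2}$, $\nu=1$, $\varphi_-=\sqrt{2t}\,I_0$ and $\varphi_+=\sqrt{2t}\,K_0$, where $I_0,K_0$ are the modified Bessel functions. The variable $y$ ranges over $\R$, and $\sup_vv(y)^2/\int_\R(v'^2+v^2)=\frac12$. So Step~1 says that $a\leqslant\frac{10}9$. The inequality of Sz.-Nagy \cite{Nagy} gives
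\[
\int_\R v^6\leqslant\frac4{\pi^2}\int_\R v'^2\Bigl(\int_\R v^2\Bigr)^2\leqslant\frac4{\pi^2}\cdot\frac4{27}\Bigl(\int_\R(v'^2+v^2)\Bigr)^3 .
\]
Therefore $\int_0^\infty w^6\leqslant\frac4{27}A^2(\mathfrak h+N)^3$ with $A:=\frac{100}{81}\cdot\frac2\pi$. Dilating $w$ so that $N=2\mathfrak h$, we obtain the dilation invariant bound $\int_0^\infty w^6\leqslant A^2\mathfrak hN^2$.

\emph{Step 3: interpolation.} H\"older's inequality and the arithmetic-geometric mean inequality yield
\[
\norm w_p^2\leqslant A^{2/n}\mathfrak h^{1/n}N^{1-1/n}\leqslant A^{2/n}n^{-1/n}\Bigl(\frac{n-1}{nk^2}\Bigr)^{1-1/n}(\mathfrak h+k^2N).
\]
Since $\U$ is radial, \eqref{eq:cyl} gives $S_\lambda\geqslant\omega^{2/n}\inf_w(\mathfrak h+k^2N)/\norm w_p^2$. With $S_n=k(k+1)|\mathbb S^n|^{2/n}$ we find
\[
\Bigl(\frac{S_n}{S_\lambda}\Bigr)^{n/2}\leqslant A\,\frac{|\mathbb S^n|}{|\mathbb S^{n-1}|}\,\frac k{\sqrt n}\Bigl(1+\frac1k\Bigr)^{n/2}\Bigl(1-\frac1n\Bigr)^{\frac{n-1}2}\longrightarrow A\sqrt{\frac{\pi e}2}.
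\]
The last assertion follows from $1+\beta<S_n/S_\lambda$ and $2\log1.63<1$.
\end{proof}

\subsection{A spectral gap and a reverse Hardy inequality}
In this subsection $n$ is large and $f$ is a normalized extremal. All constants and all $o(1)$ terms, as $n\to\infty$, are uniform in $\Lambda$ and $f$.

\begin{lemma}\label{lem:gap}
If $\phi\in H^1(\B)$ and $\int Vf\phi=0$, then $\norm\phi_\lambda^2\geqslant(1+\frac1{30n})\int V\phi^2$.
\end{lemma}
\begin{proof}
Suppose not, and scale $\phi$ so that $\int V\phi^2=T^{n/2}$. Consider the functions $\psi=af+b\phi$ with $a^2+b^2=1$. They all satisfy $\int V\psi^2=T^{n/2}$. Let $\Theta$ be the maximum of $\norm\psi_\lambda^2$ over this circle.

By continuity, one of these functions has positive and negative parts with equal $L^p$ norms. Applying \eqref{eq:PS} to both parts, and then H\"older's inequality, we get
\[
\Theta\geqslant2^{2/n}S_\lambda\norm\psi_p^2\geqslant\frac{2^{2/n}}{1+\beta}\,T^{n/2}.
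\]
In the other direction, \eqref{eq:EL} tested with $f$ and with $\phi$ gives, for every $\psi$ on the circle,
\[
\norm\psi_\lambda^2\leqslant\Bigl(1+\frac1{30n}\Bigr)T^{n/2}-\beta\int_\CC(a^2M_f^2+2abM_fM_\phi)\dd\varpi .
\]
For real $x,y$ one has $(a^2+b^2)(x^2+y^2)+3(a^2x^2+2abxy)=(2ax+by)^2+(ay+bx)^2\geqslant0$. Also $M_f^2+M_\phi^2=\max_\psi M_\psi^2\leqslant\Theta$ at every point. Hence $\Theta\leqslant(1+\frac1{30n})T^{n/2}+\frac\beta3\Theta$. The two bounds and Proposition~\ref{prop:beta} imply
\[
2^{2/n}\leqslant\frac{(1+\frac1{30n})(1+\beta)}{1-\beta/3}\leqslant1+\frac{41}{30n}+O(n^{-2}).
\]
This fails for large $n$, because $2\log2>1.38>\frac{41}{30}$.
\end{proof}

Let $\mu$ be the probability measure with density $T^{-n/2}|f|^p$. The function $\xi\mapsto\int(d(\xi,x)-d(o,x))\dd\mu(x)$ is differentiable and tends to $+\infty$ at infinity. After an isometry it is minimal at $o$, and then
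\begin{equation}\label{eq:median}
\int\theta\dd\mu=0 .
\end{equation}
We keep this normalization for the rest of the section. The next lemma says that two independent points with law $\mu$ are seen from $o$ in nearly orthogonal directions.

\begin{lemma}\label{lem:orth}
We have $\iint(\theta\cdot\theta')^2\dd\mu\dd\mu\leqslant Cn^{-1/2}$.
\end{lemma}
\begin{proof}
It suffices to prove $\int g^2\dd\mu\leqslant Cn^{-1/2}$ for $g=e\cdot\theta$ and every unit vector $e$. Note that $|g|\leqslant1$ and $|\nabla g|\leqslant1/\sinh r$.

Fix $\xi$, let $\mu_\xi$ be the probability measure with density $S_\lambda^{-n/2}\U_\xi^p$, and put $\bar g:=\int g^2\dd\mu_\xi\geqslant0$. The second variation of \eqref{eq:PS} at $\U_\xi$ gives $\norm\phi_\lambda^2\geqslant q\int\U_\xi^{p-2}\phi^2$ whenever $\int\U_\xi^q\phi=0$. Taking $\phi=\U_\xi(g^2-\bar g)$ and using \eqref{eq:IMS} and \eqref{eq:hardy}, we get
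\[
(q-1)\Var_{\mu_\xi}(g^2)\leqslant4S_\lambda^{-n/2}\int\frac{\U_\xi^2}{\sinh^2r}\leqslant\frac4{k^2}.
\]
So $\Var_{\mu_\xi}(g^2)\leqslant2/k$. Since $\frac p{p-1}<2$, H\"older's inequality gives
\[
|M_{fg^2}(\xi)-\bar gM_f(\xi)|\leqslant S_\lambda^{1/2}\norm f_p\norm{g^2-\bar g}_{L^2(\mu_\xi)}\leqslant\sqrt{2/k}\,\norm f_\lambda .
\]
Thus $-M_fM_{fg^2}\leqslant\sqrt{2/k}\,T^{n/2}$ everywhere. Now \eqref{eq:IMS}, \eqref{eq:EL} and \eqref{eq:hardy} yield
\[
\norm{fg}_\lambda^2\leqslant\int Vf^2g^2+\bigl(\beta\sqrt{2/k}+k^{-2}\bigr)T^{n/2}.
\]
By \eqref{eq:median}, Lemma~\ref{lem:gap} applies to $fg$. Hence $\frac1{30n}\int g^2\dd\mu\leqslant\beta\sqrt{2/k}+k^{-2}\leqslant Cn^{-3/2}$.
\end{proof}

\begin{lemma}\label{lem:reverse}
Let $\zeta\in H^1(\B)$ satisfy $\int V\zeta^2=1$ and $\norm\zeta_\lambda^2\leqslant q$. Then, uniformly in $\zeta$,
\[
\int\frac{\zeta^2}{\sinh^2r}\geqslant\frac{4-o(1)}{n^2}.
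\]
\end{lemma}
\begin{proof}
We derive an entropy inequality from \eqref{eq:PS} and apply it to $\zeta$ times a random function of $\theta$. For a probability measure $\nu$, let $\Ent(\nu)=\int\log\frac{\mathrm d\nu}{\mathrm d\mu}\dd\nu\geqslant0$.

\emph{Step 1: the entropy inequality.} Let $N:=\int V\phi^2>0$, and let $\nu_\phi$ have density $V\phi^2/N$. By Jensen's inequality,
\[
\Ent(\nu_\phi)\leqslant\frac n2\log\Bigl\lVert\frac{\mathrm d\nu_\phi}{\mathrm d\mu}\Bigr\rVert_{L^{p/2}(\mu)}\leqslant\frac n2\log\frac{T\norm\phi_p^2}N .
\]
With \eqref{eq:PS} and $\log s\leqslant s-1$, this gives
\begin{equation}\label{eq:ent}
N\Ent(\nu_\phi)\leqslant\frac n2\bigl((1+\beta)\norm\phi_\lambda^2-N\bigr).
\end{equation}
For large $n$ we have $\frac n2((1+\beta)q-1)\leqslant3$, so $\nu:=\nu_\zeta$ has entropy at most $3$. The relative entropy of $\nu\otimes\nu$ with respect to $\mu\otimes\mu$ is then at most $6$. Consequently
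\[
(\nu\otimes\nu)(A)\leqslant\frac{6+\log2}{-\log(\mu\otimes\mu)(A)}\qquad\text{whenever }0<(\mu\otimes\mu)(A)<1 .
\]
By Lemma~\ref{lem:orth}, $\theta\cdot\theta'\to0$ in $\nu\otimes\nu$-probability.

\emph{Step 2: random test functions.} Fix $s>0$. Let $z$ be a standard Gaussian vector in $\R^n$ and put $g_z(\theta):=\exp(s\,z\cdot\theta-s^2)$. At every point other than $o$,
\[
\mathbb Eg_z^2=1,\qquad\mathbb E\,g_z^2\log g_z^2=2s^2,\qquad\mathbb E|\nabla g_z|^2=\frac{(n-1)s^2}{\sinh^2r}.
\]
The quantity $N_z:=\int g_z^2\dd\nu$ has mean $1$, and by Step~1
\[
\mathbb EN_z^2=\iint e^{4s^2\theta\cdot\theta'}\dd\nu\dd\nu=1+o(1).
\]
Hence $\mathbb EN_z\log N_z\leqslant\mathbb EN_z^2-1=o(1)$, and
\[
\mathbb E\bigl[N_z\Ent(\nu_{\zeta g_z})\bigr]=2s^2+\Ent(\nu)-\mathbb EN_z\log N_z\geqslant2s^2-o(1).
\]
Apply \eqref{eq:ent} to $\phi=\zeta g_z$, use \eqref{eq:IMS}, and take expectations. The result is
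\[
2s^2-o(1)\leqslant3+\frac n2(1+\beta)(n-1)s^2\int\frac{\zeta^2}{\sinh^2r}.
\]
Let $n\to\infty$ and then $s\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sym}}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
We show that, for large $n$, a normalized extremal satisfying \eqref{eq:median} is radial about $o$. Proposition~\ref{prop:near} then handles the finitely many remaining dimensions with one common $\Lambda_0$.

\emph{Step 1: the angular gradient.} Let $\chi=(\chi_1,\dots,\chi_n):=\nabla_\theta f$, regarded as a vector of $\R^n$ orthogonal to $\theta$. The rotation fields $\Omega_{ij}=x_i\partial_j-x_j\partial_i$ satisfy
\[
\Omega_{ij}f=\theta_i\chi_j-\theta_j\chi_i,\qquad\chi_j=\sum_i\theta_i\,\Omega_{ij}f .
\]
So $\chi_j\in H^1(\B)$ by Lemma~\ref{lem:killing}, and $\sum_{i<j}(\Omega_{ij}f)^2=|\chi|^2$. For a directional derivative $\partial$, the relations $|\theta|=1$ and $\theta\cdot\chi=0$ give
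\[
|\partial(\theta\wedge\chi)|^2=|\partial\chi|^2+|\partial\theta|^2|\chi|^2-2(\partial\theta\cdot\chi)^2 .
\]
Summing over an orthonormal frame, we obtain
\[
\sum_{i<j}|\nabla\Omega_{ij}f|^2=\sum_j|\nabla\chi_j|^2+\frac{(n-3)|\chi|^2}{\sinh^2r}.
\]
Adding the inequalities $H(\Omega_{ij}f,\Omega_{ij}f)\leqslant0$ therefore gives
\begin{equation}\label{eq:lower}
\sum_j\norm{\chi_j}_\lambda^2+(n-3)\int\frac{|\chi|^2}{\sinh^2r}\leqslant q\int V|\chi|^2 .
\end{equation}

\emph{Step 2: the contradiction.} Suppose that $\chi\neq0$. By \eqref{eq:lower} we may multiply $\chi$ by a constant so that $\int V|\chi|^2=1$. Integration by parts on spheres and \eqref{eq:median} show that $\int Vf\chi_j$ is a multiple of $\int\theta_j|f|^p=0$. Hence Lemma~\ref{lem:gap} applies to every $\chi_j$. Lemma~\ref{lem:reverse} applies to $\zeta=|\chi|$, because $\norm\zeta_\lambda^2\leqslant\sum_j\norm{\chi_j}_\lambda^2\leqslant q$. Now \eqref{eq:lower} becomes
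\[
1+\frac1{30n}+\frac{4-o(1)}n\leqslant q=1+\frac4{n-2},
\]
which is false for large $n$. Thus $\chi=0$.
\end{proof}

\section{The reduced quotient}\label{sec:reduced}

For $\kappa\in\R$ put $\Phi_\kappa:=1-E_n-\kappa(1-h_n^2)$. The function $h_n$ is a spherical function on hyperbolic space of dimension $n+1$. It is even and positive, $h_n(0)=1$, and
\begin{equation}\label{eq:h}
h_n''+n\coth s\;h_n'+k(k+2)h_n=0,\qquad h_n'(s)=-\frac{k(k+2)}{n+1}\sinh s\;h_{n+2}(s).
\end{equation}
The second identity holds because $h_n'/\sinh s$ is a regular solution of the equation for $h_{n+2}$. Also, $E_n\leqslant1$ with equality only at $0$, and $E_n''(0)=-4k$.

\begin{proposition}\label{prop:reduced}
The infimum in \eqref{eq:kappa} is attained at a unique point $\tau_n$. We have $\tau_n<0$, $0<\kappa_n<1$ and $\Phi_{\kappa_n}''(\tau_n)>0$. Moreover, $\Phi_\kappa''(0)>0$ for all $\kappa\leqslant1$.
\end{proposition}
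\begin{proof}
We first prove existence. We then show, by two differential inequalities, that the ratio of the derivatives of numerator and denominator has at most one critical point.

\emph{Step 1: existence.} By \eqref{eq:h}, $\Phi_\kappa''(0)=k(4-\kappa\frac{n+2}{n+1})$. This proves the last assertion, and shows that the quotient tends to $\frac{4(n+1)}{n+2}>1$ at $0$. For $s>0$ we have $E_n(-s)>E_n(s)$, so only $\tau=-s<0$ matters. Put
\[
N(s):=1-E_n(-s),\qquad D(s):=1-h_n(s)^2 .
\]
The integral formula shows that $e^{ks}h_n(s)$ is increasing and bounded. Hence $h_n(s)^2=o(E_n(-s))$ as $s\to\infty$, and $N/D$ tends to $1$ from below. So the infimum is attained and lies in $(0,1)$.

\emph{Step 2: the function $z_n:=k+h_n'/h_n$ satisfies $z_n'+\frac12z_n<0$.} Write $z=z_n$ and $P=n\coth s$. For $s>0$ we have $0<z<k$ and
\[
z'=(P-n)(k-z)-z(z+2).
\]
At $s=0$ the claim holds, since $z=k$ and $z'=-\frac{k(k+2)}{n+1}<-\frac k2$. At a zero of $z'+\frac12z$ we have $(P-n)(k-z)=z(z+\frac32)$. Differentiating the equation and using $P'=-(P^2-n^2)/n$, we find at such a point
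\[
\frac{(z'+\frac12z)'}z=-k-\frac74-\frac P{2n}+\frac{P(k-z)}n .
\]
The last term equals $k-z+z(z+\frac32)/n\leqslant k$. So the derivative is negative at every zero, and there can be no first zero.

\emph{Step 3: the function $\ell(s):=\coth s-1/s$ satisfies $2\ell'<1-\ell$.} Recall that $0<\ell'\leqslant\frac13$ and $0<\ell\leqslant s/3$, which settles the case $s<1$. In general,
\[
2\sinh^2s\,(1-\ell-2\ell')=3+e^{-2s}-2(2-s)\Bigl(\frac{\sinh s}s\Bigr)^2 .
\]
This is positive for $s\geqslant2$. On $[1,2)$ the function $(2-s)(\sinh s/s)^2$ has logarithmic derivative $2\ell-\frac1{2-s}<0$, so it is at most $\sinh^21<\frac32$.

\emph{Step 4: uniqueness.} Let $G:=N'/D'$ and $j:=k-1\geqslant0$. We have $N'=4ke^{-(k+1)s}\sinh(js)/j$, where $\sinh(js)/j$ means $s$ if $j=0$. By \eqref{eq:h}, $D'$ is a positive multiple of $\sinh s\;h_nh_{n+2}$. Hence
\[
(\log G)'=k-d-z_n-z_{n+2},\qquad d(s):=\ell(s)-j\ell(js).
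\]
Since $k-d\geqslant1-\ell$ and $d'\leqslant\ell'$, Step~3 shows that $e^{s/2}(k-d)$ is strictly increasing. By Step~2, so is $e^{s/2}(\log G)'$. Thus $G'$ has at most one zero, and can only change sign from negative to positive.

Critical points of $N/D$ are zeros of $DG-N$. This function tends to $0$ as $s\downarrow0$ and has derivative $DG'$. It therefore has at most one positive zero, and $G'>0$ there. At this point $G=\kappa_n$, so $(N-\kappa_nD)''=D'G'>0$.
\end{proof}

\begin{remark}
One has $\kappa_n\leqslant Cn^{-1/2}$. Indeed, $N(s)\leqslant2s$, while Step~2 gives $-h_n'/h_n\geqslant k(1-e^{-s/2})$. So $D(k^{-1/2})\geqslant1-e^{-1/4}$.
\end{remark}

\section{The sharp constant and uniqueness}\label{sec:sharp}

In this section $n$ is fixed, limits refer to $\Lambda\to0$, constants depend only on $n$, and integrals without a domain are over $\R$. On $H^1(\R)$ we use the norm $\norm v^2:=\int(v'^2+k^2v^2)$ and its inner product $\ip\cdot\cdot$. Let
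\[
W(y):=(k(k+1))^{k/2}(\cosh y)^{-k},\qquad W_\tau:=W(\cdot-\tau).
\]
Then $-W''+k^2W=W^q$, and $|x|^kB_\epsilon(x)=W(\log|x|-\log\epsilon)$. The Euclidean Sobolev inequality for radial functions becomes
\begin{equation}\label{eq:S1}
\omega^{2/n}\norm v^2\geqslant S_n\norm v_p^2,
\end{equation}
with equality exactly for the multiples of the $W_\tau$. The substitution $\cos\vartheta=\tanh y$ shows that
\begin{equation}\label{eq:overlap}
\ip W{W_\tau}=\int W^qW_\tau=h_n(\tau)\norm W^2 .
\end{equation}

\subsection{Reduction to a weighted problem on the line}

\begin{lemma}\label{lem:weight}
For small $\Lambda$ there are a smooth increasing bijection $r\mapsto y$ from $(0,\infty)$ onto $\R$ and a smooth function $a>0$ with the following properties. The formula $v(y)=a^{-1/2}(\sinh r)^kf(r)$ identifies the radial functions in $H^1(\B)$ with $H^1(\R)$, and
\begin{equation}\label{eq:iso}
\norm f_\lambda^2=\omega\norm v^2,\qquad\norm f_p^p=\omega\int K|v|^p,\qquad K:=a^{1+p/2}.
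\end{equation}
Write $K=1+\eta\KK_\Lambda(y)$, with $\eta$ and $\ve$ as in \eqref{eq:eps}. Then:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\KK_\Lambda\to\KK_0$ locally uniformly, where $\int\KK_0W_\tau^p=\frac p2E_n(\tau)\int W^p$ for all $\tau$;
\item $|\KK_\Lambda(y)|\leqslant Ce^{(n-1)|y|}$ and $\KK_\Lambda(y)\leqslant Ce^y\mathbf 1_{\{y\leqslant C\}}$;
\item $a\to1$ and $y-\log\frac r{2\ve}\to0$ uniformly on $\{r\leqslant R\ve\}$, for every $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:liouville} with $\mathcal V=k^2-\Lambda/\sinh^2t$ and $\nu=k$, and expand $a$ in the variable $x=e^{2t}\in(0,1)$.

\emph{Step 1: the two solutions.} Let $b\in(0,2\Lambda)$ solve $b(1-b)=\Lambda$, and put
\[
F(x):=(1-x)^b\,{}_2F_1(b,b+k;k+1;x).
\]
Then $F(0)=1$ and $(x^{k+1}F')'=-\Lambda x^k(1-x)^{-2}F$, which says that $\varphi_-:=x^{k/2}F$ solves $-\varphi''+\mathcal V\varphi=0$. The series has positive coefficients, so $F\geqslant(1-x)^b$. The equation then shows that $F$ decreases and that
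\[
1-F(x)=\Lambda\int_0^x\xi^{-k-1}\int_0^\xi\frac{s^kF(s)}{(1-s)^2}\dd s\dd\xi .
\]
Using this formula for $x\leqslant\frac12$, and $(1-x)^{2\Lambda}\leqslant F\leqslant1$ for $x\geqslant\frac12$, we get
\begin{equation}\label{eq:F}
F^{-2}=1+\frac{2\Lambda x}{k+1}+\Lambda\varrho_\Lambda(x),\qquad|\varrho_\Lambda(x)|\leqslant\frac{Cx^2}{\sqrt{1-x}} .
\end{equation}
If $k=1$, the same formula gives $\varrho_\Lambda\to2\sum_{j\geqslant2}\frac{x^j}{j+1}$ pointwise. Hence $\int_0^1\varrho_\Lambda x^{-2}\dd x\to\frac32$ in that case.

Take $\varphi_+:=2k\varphi_-\int_t^0\varphi_-^{-2}\dd t$, and shift the variable $y$ of Lemma~\ref{lem:liouville} by $-\log\ve$. With $X:=x/\ve^2$ this gives
\[
a=F^2J,\qquad e^{2ky}=\frac{X^k}J,\qquad\text{where }J:=kx^k\int_x^1\xi^{-k-1}F(\xi)^{-2}\dd\xi .
\]
Since $J\to0$ as $x\to1$, the variable $y$ ranges over $\R$. Now \eqref{eq:iso} follows from \eqref{eq:cyl} and density.

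\emph{Step 2: expansion of $a$.} As $F$ decreases, $1-x^k\leqslant a\leqslant J\leqslant1+C\Lambda$. For $x\geqslant\frac12$, \eqref{eq:F} gives $J\leqslant1-x^k+C\Lambda$. For $x\leqslant\frac12$ we insert \eqref{eq:F} into $a=F^2J$. Together these yield, uniformly on $(0,1)$,
\[
a=\begin{cases}
1+\dfrac{2\Lambda x}{k^2-1}-x^k+O\bigl(\Lambda x^k+\Lambda x^2|\log x|\bigr),&k>1,\\[8pt]
1-x+\Lambda x\bigl(\log\frac1x+\frac12+o(1)\bigr)+O\bigl(\Lambda x^2(1+|\log x|)\bigr),&k=1 .
\end{cases}
\]
Put
\[
m_j:=\frac{\int e^{2jy}W^p}{\int W^p}=\frac{\Gamma(k+1+j)\Gamma(k+1-j)}{\Gamma(k+1)^2},\qquad|j|<k+1 .
\]
For $k>1$, definition \eqref{eq:eps} says that $\ve^{2k-2}=2\Lambda/(k^2(k-1)m_k)$. Let $A_\Lambda:=k^2(a-1)/(2\Lambda\ve^2)$. Locally uniformly in $X\in(0,\infty)$,
\[
A_\Lambda\longrightarrow A_0(X):=\begin{cases}\dfrac1{k-1}\Bigl(\dfrac{kX}{m_1}-\dfrac{X^k}{m_k}\Bigr),&k>1,\\[8pt]
\dfrac X2\Bigl(\dfrac52-\log X\Bigr),&k=1.\end{cases}
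\]
On the whole range $0<X<\ve^{-2}$, the expansion also gives $-C(X+X^k)\leqslant A_\Lambda\leqslant CX-X^k/C$ if $k>1$, and $A_\Lambda=-\frac12X\log X+O(X)$ if $k=1$. In both cases
\begin{equation}\label{eq:A}
|A_\Lambda|\leqslant C\bigl(X^{1/2}+X^{k+1/2}\bigr),\qquad A_\Lambda\leqslant CX^{1/2}\mathbf 1_{\{X\leqslant C\}} .
\end{equation}

\emph{Step 3: conclusion.} Where $X$ is bounded, $F$ and $J$ tend to $1$ uniformly, which gives (iii). Everywhere, $X\leqslant Ce^{2y}$ and $a\leqslant2$, so \eqref{eq:A} gives (ii). Since $\eta=(1+\frac2p)\frac{2\Lambda\ve^2}{k^2}$, we have $\KK_\Lambda\to\KK_0(y):=\frac p2A_0(e^{2y})$. The mean of $A_0(e^{2y})$ with respect to the weight $W_\tau^p$ is $E_n(\tau)$. For $k>1$ this is immediate from the definition of $m_j$. For $k=1$ it follows from $m_1=2$ and $\frac{\mathrm d}{\mathrm dj}m_j|_{j=1}=3$.
\end{proof}

By \eqref{eq:iso}, multiplication by the positive function $a^{3/2}(\sinh r)^{k+2}$ turns $Lf$ into $-v''+k^2v$, and $|f|^{p-2}f$ into $K|v|^{p-2}v$. From now on $v$ corresponds to a radial function $f$, and $u$ corresponds to $\U$. Thus $-u''+k^2u=Ku^q$.

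\subsection{Convergence to a bubble}
Let $\XX$ be the space of $C^1$ functions on $\R$ for which
\[
\norm v_\XX:=\sup_ye^{k|y|}\bigl(|v(y)|+|v'(y)|\bigr)<\infty .
\]
The Green function of $-\partial_y^2+k^2$ is $\frac1{2k}e^{-k|y|}$. Hence
\begin{equation}\label{eq:green}
\norm v_\XX\leqslant C\int e^{k|y|}\,|-v''+k^2v|\qquad\text{for }v\in H^1(\R).
\end{equation}
Write $\mathcal S(f):=\norm f_\lambda^2/\norm f_p^2$.

\begin{lemma}\label{lem:conv}
Let $f$ be radial functions indexed by a sequence $\Lambda\to0$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Suppose that $\norm f_p^p\to S_n^{n/2}$ and $\mathcal S(f)\leqslant(1-\alpha\eta)S_n$ for a fixed $\alpha>0$. Then a subsequence of $v$ or of $-v$ converges in $H^1(\R)$ to some $W_\tau$.
\item If $v\to W_\tau$ in $H^1(\R)$ and $\bigl|-v''+k^2v-K|v|^{p-2}v\bigr|\leqslant o(1)e^{-(k+2)|y|}$, then $v\to W_\tau$ in $\XX$.
\item If $v\to W_\tau$ in $\XX$, then $\mathcal S(f)\geqslant S_n(1-\eta E_n(\tau)+o(\eta))$, with equality when $v=W_\tau$.
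\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:S1} and \eqref{eq:iso},
\[
S_n\norm v_p^2\leqslant\omega^{2/n}\norm v^2\leqslant(1-\alpha\eta)S_n\Bigl(\int K|v|^p\Bigr)^{2/p}.
\]
In particular, $\int\KK_\Lambda|v|^p\geqslant\alpha\int|v|^p$. Since $K\leqslant1+C\eta$, the functions $v$ form a minimizing sequence for \eqref{eq:S1} with $\norm v_p\to\norm W_p$. By concentration-compactness \cite{Lions1}, along a subsequence and up to sign, $v-W_{\tau_\Lambda}\to0$ in $H^1(\R)$ for some $\tau_\Lambda$. If $|\tau_\Lambda|\to\infty$, the second bound in Lemma~\ref{lem:weight}(ii) would give $\int\KK_\Lambda|v|^p\leqslant o(1)$. So $\tau_\Lambda$ is bounded.

(b) Fix $k'\in(k/q,k)$. Since $v\to W_\tau$ uniformly, $K|v|^{p-2}\leqslant\frac12(k^2-k'^2)$ outside a fixed interval. The maximum principle then gives $|v|\leqslant Ce^{-k'|y|}$. Hence $-v''+k^2v$ is bounded by $Ce^{-qk'|y|}$, and it converges pointwise to $W_\tau^q$. Apply \eqref{eq:green} to $v-W_\tau$.

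(c) We have $|\KK_\Lambda||v|^p\leqslant Ce^{-|y|}$. By Lemma~\ref{lem:weight}(i) and dominated convergence,
\[
\Bigl(\int K|v|^p\Bigr)^{2/p}=\norm v_p^2\bigl(1+\eta E_n(\tau)+o(\eta)\bigr).
\]
Now use \eqref{eq:S1}.
\end{proof}

Taking $v=W$ in (c) gives $S_\lambda\leqslant S_n(1-\eta+o(\eta))$. So (a) and (b) apply to $\U$, and (c) forces $E_n(\tau)\geqslant1$ for each limit $W_\tau$ of $u$. This means $\tau=0$. We have shown that
\begin{equation}\label{eq:ground}
u\to W\quad\text{in }\XX,\qquad\cc=(1+o(1))\eta .
\end{equation}
In the variable $y$, equation \eqref{eq:ODE} reads
\begin{equation}\label{eq:line}
-v''+k^2v=Kv^q-\beta\,\frac{\ip vu}{\norm u^2}\,Ku^q .
\end{equation}

\begin{lemma}\label{lem:two}
Along a sequence $\Lambda\to0$ with $\beta/\eta\to\kappa$, let $v_1\neq v_2$ be positive solutions of \eqref{eq:line} that both converge in $\XX$ to $W_\tau$. Then $\Phi_\kappa''(\tau)=0$.
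\end{lemma}
\begin{proof}
We identify the limit of the normalized difference and insert it into a Pohozaev identity.

\emph{Step 1: the difference.} The function $\psi:=(v_1-v_2)/\norm{v_1-v_2}_\XX$ solves
\[
-\psi''+k^2\psi=KP\psi+O(\beta)Ku^q,\qquad P:=q\int_0^1\bigl(v_2+s(v_1-v_2)\bigr)^{q-1}\dd s\leqslant Ce^{-2|y|}.
\]
A subsequence converges locally uniformly. The right-hand side is bounded by $Ce^{-(k+2)|y|}$, so by \eqref{eq:green} the convergence holds in $\XX$. The limit $\psi_0$ is a nonzero decaying solution of $-\psi_0''+k^2\psi_0=qW_\tau^{q-1}\psi_0$. Its Wronskian with $W_\tau'$ vanishes, so it is a nonzero multiple of $W_\tau'$.

\emph{Step 2: the Pohozaev identity.} Multiply \eqref{eq:line} by $v'$, integrate, and divide by $\eta$. This gives $\mathcal P_\Lambda(v_i)=0$, where
\[
\mathcal P_\Lambda(v):=\int\KK_\Lambda v^qv'-\frac\beta{\eta\norm u^2}\Bigl(\int Ku^qv\Bigr)\Bigl(\int Ku^qv'\Bigr).
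\]
Define $\mathcal P_0$ by replacing $\KK_\Lambda$, $\beta/\eta$, $K$, $u$ with $\KK_0$, $\kappa$, $1$, $W$. We have
\[
\frac{v_1^qv_1'-v_2^qv_2'}{\norm{v_1-v_2}_\XX}=P\psi v_1'+v_2^q\psi',
\]
and this is bounded by $Ce^{-n|y|}$. By Lemma~\ref{lem:weight}(ii), dominated convergence applies to the quotient $(\mathcal P_\Lambda(v_1)-\mathcal P_\Lambda(v_2))/\norm{v_1-v_2}_\XX=0$. In the limit, the derivative of $\mathcal P_0$ at $W_\tau$ in the direction $\psi_0$ vanishes. Since $W_\tau'=-\partial_\tau W_\tau$, this means $\partial_\tau\mathcal P_0(W_\tau)=0$. Finally, Lemma~\ref{lem:weight}(i) and \eqref{eq:overlap} give, for all $\tau$,
\[
\mathcal P_0(W_\tau)=\norm W^2\bigl(-\tfrac12E_n'(\tau)+\kappa h_n(\tau)h_n'(\tau)\bigr)=\tfrac12\norm W^2\,\Phi_\kappa'(\tau).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:const} and~\ref{thm:unique}}

\begin{proof}[Proof of Theorems~\ref{thm:const} and~\ref{thm:unique}]
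The formula for $\cc$ is in \eqref{eq:ground}. For the rest it suffices to work along an arbitrary sequence $\Lambda\to0$, and we pass to subsequences freely. We first bound $\cBE$ from above, then determine the shape and the scale of an extremal, and finally prove uniqueness. Put $\sigma(f):=1-m(f)^2/\norm f_\lambda^2$. The quotient in \eqref{eq:cBE} equals
\begin{equation}\label{eq:quot}
\frac{1-S_\lambda/\mathcal S(f)}{\sigma(f)} .
\end{equation}

\emph{Step 1: the upper bound.} Let $f$ correspond to $v=W_{\tau_n}$. Then $f>0$ and $Lf>0$ away from $o$, so $m(f)=M_f(o)$ by Lemma~\ref{lem:decr}. By \eqref{eq:overlap} and \eqref{eq:ground}, $\sigma(f)\to1-h_n(\tau_n)^2$. By Lemma~\ref{lem:conv}(c), the numerator of \eqref{eq:quot} is $\eta(1-E_n(\tau_n)+o(1))$. Thus we may assume that $\cBE/\eta$, and hence $\beta/\eta$, converges to some $\kappa\in[0,\kappa_n]$.

\emph{Step 2: location of the nearest points.} Now let $f$ be a normalized extremal. By Proposition~\ref{prop:near} we may assume that it is radial about $o$. Since $\kappa_n<1$,
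\[
\mathcal S(f)\leqslant T=S_n\frac{1-\cc}{1-\cBE}\leqslant S_n\Bigl(1-\frac{1-\kappa_n}2\,\eta\Bigr).
\]
By Lemma~\ref{lem:conv}(a), after a change of sign if necessary, $v\to W_\tau$ in $H^1(\R)$ for some $\tau$. In particular $m(f)\geqslant M_f(o)\geqslant1/C$.

By Lemma~\ref{lem:weight}(iii), the integrals of $|f|^p$ and $\U^p$ over $\{r>R\ve\}$ are as small as we wish once $R$ is large and $\Lambda$ is small. H\"older's inequality then makes $|M_f(\xi)|$ small whenever $d(\xi,o)\geqslant2R\ve$. Therefore $d(\xi,o)\leqslant C\ve$ for all $\xi\in\CC$.

\emph{Step 3: positivity and monotonicity.} By \eqref{eq:ground} and Lemma~\ref{lem:weight}(iii), $\max\U=\U(o)\leqslant C\ve^{-k}$. So the coefficient in $\Delta\U+(\lambda+\U^{q-1})\U=0$ is at most $C\ve^{-2}$. Harnack's inequality on balls of radius $C\ve$ gives $\U_\xi\leqslant C\U$ on $\B$ for every $\xi\in\CC$. Hence \eqref{eq:EL} implies
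\[
\bigl|Lf-|f|^{p-2}f\bigr|\leqslant C\beta\,\U^q .
\]
Since $Ku^q\leqslant Ce^{-(k+2)|y|}$, Lemma~\ref{lem:conv}(b) shows that $v\to W_\tau$ in $\XX$. Together with \eqref{eq:ground}, this gives $f\geqslant\U/C>0$. As $\beta\to0$, we conclude that $Lf>0$. By Lemma~\ref{lem:decr}, $f$ is strictly decreasing and $\CC=\{o\}$. Thus the nearest point is unique and is a multiple of $\U$, and \eqref{eq:EL} reduces to \eqref{eq:ODE}. Equivalently, $v$ solves \eqref{eq:line}.

\emph{Step 4: the scale and the constant.} The function $(1+\beta)^{1/(q-1)}u$ also solves \eqref{eq:line}, and it converges to $W$ in $\XX$. It differs from $v$ because $f\notin\Z$. If $\tau=0$, Lemma~\ref{lem:two} would give $\Phi_\kappa''(0)=0$, contrary to Proposition~\ref{prop:reduced}. So $\tau\neq0$.

Now $\sigma(f)\to1-h_n(\tau)^2>0$. By Lemma~\ref{lem:conv}(c) and \eqref{eq:quot},
\[
\kappa_n\geqslant\kappa\geqslant\frac{1-E_n(\tau)}{1-h_n(\tau)^2}\geqslant\kappa_n .
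\]
Hence $\kappa=\kappa_n$, and $\tau=\tau_n$ by Proposition~\ref{prop:reduced}. This proves Theorem~\ref{thm:const}. The two limits in Theorem~\ref{thm:unique} follow from $u\to W$ and $v\to W_{\tau_n}$ in $\XX$, from Lemma~\ref{lem:weight}(iii), and from the convergence of the $L^p$ norms to $S_n^{n/(2p)}$.

\emph{Step 5: uniqueness.} For small $\Lambda$, every extremal is a multiple of a translate of a positive normalized extremal that is radial about $o$. Suppose that there are two different such functions along a sequence $\Lambda\to0$. By Steps 3 and 4, they give distinct positive solutions of \eqref{eq:line}, both converging to $W_{\tau_n}$ in $\XX$. Lemma~\ref{lem:two} then yields $\Phi_{\kappa_n}''(\tau_n)=0$, which contradicts Proposition~\ref{prop:reduced}. Since an extremal exists by \cite{LSW}, there is exactly one such function, and we call it $f_\lambda$.
\end{proof}

\end{document}
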